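\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corox}{Corollary}[thmx]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\til}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Partially hyperbolic geodesic flows\\ via a single quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Jesus, Piñeyrúa and Romaña showed that a closed complex or quaternionic
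hyperbolic manifold has a conformal metric whose geodesic flow is partially
hyperbolic without being Anosov. By a related deformation they obtained such a
flow with negative curvature away from one closed geodesic. We give a short
proof of both theorems. We write the deformed flow in canonical coordinates and
measure it with a quadratic form of the undeformed metric. Partial
hyperbolicity then follows from one pointwise inequality, valid along every
geodesic. No division of geodesics into classes and no estimate of crossing
times is needed. The metrics obtained are $C^\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

Negative curvature makes the geodesic flow of a closed manifold Anosov. If the
metric is locally symmetric and its curvature is negative and not constant, the
flow has two distinct rates of expansion. Carneiro and Pujals \cite{CP14}
discovered that a deformation near a closed geodesic can destroy the weak
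expansion and keep the strong one. This gave the first partially hyperbolic
geodesic flows that are not Anosov.

In \cite{JPR}, de Jesus, Piñeyrúa and Romaña obtained examples inside the
conformal class of the symmetric metric, and also examples of non-positive
curvature. Their work on robust transitivity \cite{JPR26} builds on these
constructions. The purpose of this paper is to give a simpler proof of the two
theorems of \cite{JPR}.

\begin{thmx}\label{thmA}
Let $(M,g)$ be a closed locally symmetric manifold of non-constant negative
curvature. For some smooth function $\phi>0$, the geodesic flow of
$\til g=\phi g$ is partially hyperbolic but not Anosov.
\end{thmx}

\begin{thmx}\label{thmB}
Under the same hypothesis, $g$ can be smoothly deformed into a smooth metric
$\til g$ such that:
\begin{enumerate}
\item the geodesic flow of $\til g$ is partially hyperbolic;
\item some closed geodesic $\gamma$ carries a non-zero parallel Jacobi field
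orthogonal to $\gamma'$;
\item at each point of $M\setminus\gamma$, every sectional curvature of
$\til g$ is negative.
\end{enumerate}
\end{thmx}

The hypothesis covers the manifolds of \cite{JPR}: Kähler manifolds of
holomorphic curvature $-1$, and negatively curved locally symmetric
quaternionic Kähler manifolds. (As there, the lowest-dimensional cases, which
have constant curvature, are excluded.) It also covers quotients of the Cayley
hyperbolic plane. We recover the two corollaries of \cite{JPR} as well.

\begin{corox}\label{corB1}
The metric of Theorem~\ref{thmB} has no conjugate points. Its geodesic flow,
which is partially hyperbolic and not Anosov, is expansive, is ergodic and
mixing for the Liouville measure, and has exactly one measure of maximal
entropy.
\end{corox}

\begin{corox}\label{corB2}
The metric of Theorem~\ref{thmB} lies in the closure of a $C^2$-open set of
metrics that have conjugate points and partially hyperbolic geodesic flows.
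\end{corox}

The proofs in \cite{CP14} and \cite{JPR} follow the opening of a cone along the
Jacobi fields of the new metric. They treat separately the geodesics that are
parallel, almost parallel and transversal to $\gamma$. Along transversal
geodesics the cone inequality may fail, and one must show that the loss is made
up outside the deformed region. This yields a dominated splitting, which a
theorem on symplectic flows turns into a partially hyperbolic one.

Here the connection and curvature of $\til g$ play no part in the proof of
partial hyperbolicity. We take $\til g=g-2Vk$, where $k$ is a fixed tensor and
$V$ is a $C^1$-small function whose Hessian has norm at most $\frac14$ in Fermi
coordinates. In Hamilton's equations $V$ acts like a potential: up to small
errors, it only adds a force of size at most $\frac14|J|$ to the Jacobi
equation \emph{of $g$}, whatever the direction of the geodesic. Completing one
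square shows that the gap between the curvatures $-1$ and $-\frac14$ absorbs
this force. The resulting inequality gives the rates of expansion directly.

Several ingredients come from earlier work. Deforming in a thin tube, either
conformally or in the coefficient $g_{00}$ alone, is the scheme of
\cite{CP14,JPR}. Detecting hyperbolicity by an increasing quadratic form is
classical; see Coppel \cite{Cop}, Lewowicz \cite{Lew} and Wojtkowski
\cite{Woj}. So is the relation between conformal factors and potentials, which
is the Maupertuis--Jacobi principle. The closest precedent is the note
\cite{CP13} of Carneiro and Pujals. Our quadratic form is theirs, up to the
choice of weights and an extension beyond the contact bundle, and they too use
the reversibility of the flow. Their note also sketches a conformal example,
but it obtains the required inequality only outside an exceptional set and
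refers to the crossing-time argument of \cite{CP14} for the rest. What we add
is a formulation, and a choice of $V$, for which the inequality holds
everywhere. The same $V$ reduces the curvature estimate of Theorem~\ref{thmB}
to a few lines.

Section~\ref{sec:prelim} fixes notation and proves the criterion for partial
hyperbolicity that we use. In Section~\ref{sec:break} we define the deformation
and check that it is not Anosov. Section~\ref{sec:ph} contains the main
inequality and the proof of Theorem~\ref{thmA}. Section~\ref{sec:B} proves
Theorem~\ref{thmB} and the corollaries. The two theorems rely only on textbook
facts, which are stated in Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

From now on $(M,g)$ is as in Theorem~\ref{thmA} and $n=\dim M$. The symbols
$\ip{\cdot}{\cdot}$ and $|\cdot|$, applied to tangent vectors, always refer to
$g$. Objects attached to a second metric $\til g$ carry a tilde.

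\subsection{Riemannian geometry}

We write $R(X,Y,Y,X)=\ip{R(X,Y)Y}{X}$, with the sign for which this is the
sectional curvature $K$ of an orthonormal pair. For a tangent vector $v\neq0$
put
\[
S_v\xi=-|v|^{-2}R(\xi,v)v .
\]
We use the standard description of the curvature of rank one symmetric spaces
(see \cite{Hel}). After a constant rescaling of $g$ we have
$-1\le K\le-\frac14$, and there is an orthogonal splitting
\[
T_xM=\R v\oplus A(v)\oplus B(v),\qquad S_v=0,\ 1,\ \tfrac14
\ \text{ on the respective summands}.
\]
Here $r=\dim A(v)$ is a constant, equal to $1$, $3$ or $7$, and $B(v)\neq0$.
The summands depend smoothly on $v$. They are parallel along geodesics because
$\nabla R=0$. We set $N(v)=\R v\oplus B(v)$ and write $\xi=\xi_A+\xi_N$
accordingly. Thus $0\le S_v\le\frac14$ on $N(v)$.

For any metric, if $X$ and $Y$ have constant coefficients in a chart, then
\begin{equation}\label{eq:curv}
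\begin{split}
R(X,Y,Y,X)={}&\partial_X\partial_Y\,g(X,Y)-\tfrac12\partial_X^2\,g(Y,Y)
-\tfrac12\partial_Y^2\,g(X,X)\\
&+g\big(\Gamma(X,Y),\Gamma(X,Y)\big)-g\big(\Gamma(X,X),\Gamma(Y,Y)\big),
\end{split}
\end{equation}
where $\Gamma(X,Y)=\Gamma_{ij}^lX^iY^j\partial_l$.

Let $\gamma$ be a shortest non-contractible loop in $M$, parametrized by arc
length. It is a closed geodesic. It is embedded, since a self-intersection
would cut it into two shorter loops, one of them non-contractible. A parallel
orthonormal frame $e_1,\dots,e_{n-1}$ of the normal bundle over an arc of
$\gamma$ gives a \emph{Fermi chart}
\[
(s,y)\longmapsto\exp_{\gamma(s)}\big(y_1e_1(s)+\dots+y_{n-1}e_{n-1}(s)\big).
\]
We fix finitely many relatively compact Fermi charts covering a tube around
$\gamma$. Two of them differ locally by a translation in $s$ and an orthogonal
map in $y$. So the function $\rho=|y|$ and the form $ds$ are defined on the
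whole tube. On $\gamma$ we have $g_{ij}=\delta_{ij}$ and $\Gamma_{ij}^l=0$,
hence
\begin{equation}\label{eq:fermi}
g_{ij}=\delta_{ij}+O(\rho^2),\qquad \partial g_{ij}=O(\rho).
\end{equation}

\subsection{Geodesic flow}

The facts in this subsection can be found in \cite{Pat}. We split
$\zeta\in T_vTM$ into its horizontal and vertical parts \emph{for the metric
$g$}, and write $\zeta=(\xi,\eta)$ and $|\zeta|^2=|\xi|^2+|\eta|^2$. Let $G$ be
the geodesic vector field of $g$ on $TM$. The derivative of its flow is given
by the Jacobi equation
\begin{equation}\label{eq:jacobi}
\xi'=\eta,\qquad \eta'=|v|^2S_v\xi .
\end{equation}

We identify $TM$ with $T^*M$ once and for all \emph{by means of $g$}. A chart
of $M$ then gives canonical coordinates $(x,p)$ on $TM$, with $p_i=g_{ij}v^j$.
Any metric $\til g$ defines a Hamiltonian, a vector field and a compact energy
level:
\[
\til H=\tfrac12\til g^{\,ij}p_ip_j,\qquad
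\til G=\frac{\partial\til H}{\partial p_i}\frac{\partial}{\partial x^i}
-\frac{\partial\til H}{\partial x^i}\frac{\partial}{\partial p_i},\qquad
\Sigma=\{\til H=\tfrac12\}.
\]
For $\til g=g$ these are $H=\frac12|v|^2$, the field $G$ and the unit tangent
bundle. Let $\varphi_t$ be the flow of $\til G$ on $TM$. The Legendre transform
is a smooth conjugacy between $\varphi_t|_\Sigma$ and the unit speed geodesic
flow of $\til g$, so we work with $\varphi_t$.

The flow $\varphi_t$ preserves $d\til H$. Its restriction to $\Sigma$ preserves
the contact form $\alpha=p_i\,dx^i|_{T\Sigma}$, and
$T\Sigma=\R\til G\oplus\ker\alpha$. The flip $\iota(v)=-v$ preserves $\Sigma$
and satisfies $\iota\circ\varphi_t=\varphi_{-t}\circ\iota$.

\subsection{Partial hyperbolicity}

As in \cite{CP14,JPR}, the rates in the following definition do not depend on
the point.

\begin{definition}
The geodesic flow of $\til g$ is \emph{partially hyperbolic} if
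$\ker\alpha\cong T\Sigma/\R\til G$ is a sum $E^{ss}\oplus E^c\oplus E^{uu}$ of
non-zero continuous invariant subbundles, and there are $C>0$ and $0\le\mu<\nu$
such that for all $t\ge0$
\[
\|d\varphi_t|_{E^{ss}}\|\le Ce^{-\nu t},\qquad
\|d\varphi_{-t}|_{E^{uu}}\|\le Ce^{-\nu t},\qquad
\|d\varphi_{\pm t}|_{E^c}\|\le Ce^{\mu t}.
\]
It is \emph{Anosov} if there is such a splitting with $E^c=0$.
\end{definition}

Let $Q$ be a smooth field of quadratic forms on the tangent spaces of
$TM\setminus0$, and denote its polarization by $Q(\cdot,\cdot)$. Its Lie
derivative along a vector field $Z$ with flow $\psi_t$ is
\begin{equation}\label{eq:lie}
\Lie_ZQ(\zeta)=\frac{d}{dt}\Big|_{t=0}Q(d\psi_t\zeta)
=(\partial_ZQ)(\zeta)+2Q(\zeta,DZ\,\zeta).
\end{equation}
The last expression holds in any chart, with $\partial_Z$ acting on the
coefficients of $Q$ and $DZ$ the Jacobian matrix of $Z$. Note that it is linear
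in $Z$.

The next lemma is a version of the classical quadratic form criterion (compare
\cite{Cop,Lew,Woj,CP13}). We prove it in full.

\begin{lemma}\label{lem:crit}
Suppose that $Q$ is non-degenerate, with $r$ positive and $2n-r$ negative
squares, where $0<r<n-1$. Suppose that, for some $\lambda>0$, the form
$\Lie_{\til G}Q-2\lambda Q$ is positive definite on $T_vTM$ for every
$v\in\Sigma$. Then the geodesic flow of $\til g$ is partially hyperbolic, and
$\dim E^{ss}=\dim E^{uu}=r$.
\end{lemma}

\begin{proof}
Let $\Phi_t=e^{-\lambda t}d\varphi_t$ act on $\mathcal E=T(TM)|_\Sigma$. By
hypothesis and compactness there is $\delta\in(0,\lambda)$ such that, for every
$\zeta\ne0$, the function $q(t)=Q(\Phi_t\zeta)$ satisfies $q'>2\delta|q|$.
Consider the closed invariant sets
\[
F^\pm=\{\zeta\in\mathcal E:\ \pm Q(\Phi_t\zeta)\ge0\text{ for all }t\in\R\}.
\]
Since $q$ is strictly increasing, $\pm Q>0$ on the non-zero vectors of $F^\pm$.
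So $F^+\cap F^-=0$ and, by compactness and homogeneity, $|Q(\zeta)|$ is
comparable to $|\zeta|^2$ on $F^\pm$. Integrating $q'>2\delta|q|$ gives
\begin{equation}\label{eq:decay}
|\Phi_{\mp t}\zeta|\le Ce^{-\delta t}|\zeta|\qquad(\zeta\in F^\pm,\ t\ge0).
\end{equation}
Conversely, if $\Phi_{\mp t}\zeta\to0$ as $t\to+\infty$, then $\zeta\in F^\pm$
because $q$ is increasing. Hence the fibers $F^\pm_v$ are linear subspaces.

Given $v\in\Sigma$ and $T>0$, choose a subspace of dimension $2n-r$ at
$\varphi_T(v)$ on which $Q\le0$, and carry it to $v$ by $\Phi_{-T}$. Its
vectors then satisfy $q(t)\le0$ for all $t\le T$. Any limit point of these
subspaces as $T\to\infty$ lies in $F^-_v$, so $\dim F_v^-\ge2n-r$. In the same
way $\dim F^+_v\ge r$. Therefore $\mathcal E=F^+\oplus F^-$. Both summands are
closed and of constant rank, so they are continuous subbundles.

Put $E^{uu}=F^+$, $E^{ss}=d\iota(F^+)$ and $F^c=F^-\cap d\iota(F^-)$. By
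\eqref{eq:decay} and reversibility, these three bundles satisfy the estimates
in the definition, with $\nu=\lambda+\delta$ and $\mu=\lambda-\delta$. In
particular $\Phi_t\to0$ on $E^{ss}$, so $E^{ss}\subset F^-$. Since
$\mathcal E=E^{ss}\oplus d\iota(F^-)$, we obtain $F^-=E^{ss}\oplus F^c$, and so
\[
\mathcal E=E^{ss}\oplus F^c\oplus E^{uu}.
\]
An invariant continuous $1$-form vanishes on every vector that tends to zero in
the future or in the past. Applying this first to $d\til H$ and then to
$\alpha$ gives $E^{ss}\oplus E^{uu}\subset\ker\alpha\subset T\Sigma$. We finish
by taking $E^c=F^c\cap\ker\alpha$, which is closed, invariant and of constant
rank $2(n-1-r)>0$.
\end{proof}

\section{Destroying the Anosov property}\label{sec:break}

We need a compactly supported function whose Hessian is largest, in operator
norm, at the origin.

\begin{lemma}\label{lem:bump}
There are $c>0$ and a smooth radial function $f:\R^{n-1}\to\R$, vanishing for
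$|y|\ge1$, such that $f(0)=0$, $Df(0)=0$, $D^2f(0)=\frac14\mathrm{Id}$ and
\[
\|D^2f(y)\|\le\tfrac14-c|y|^2\qquad\text{for }|y|\le1 .
\]
\end{lemma}

\begin{proof}
Let $f_0(y)=\frac14\big(\sqrt{1+|y|^2}-1\big)$. The eigenvalues of $D^2f_0$ are
$\frac14(1+|y|^2)^{-1/2}$ and $\frac14(1+|y|^2)^{-3/2}$. Take a smooth radial
function $\chi$ equal to $1$ for $|y|\le\frac12$ and to $0$ for $|y|\ge1$, and
put $f_1(y)=f_0(y)\chi(y/L)$.

On the shell $L/2\le|y|\le L$ we have $D^jf_0=O(L^{1-j})$ for $j=0,1,2$, so
$D^2f_1=O(1/L)$. Fix $L$ so large that $\|D^2f_1\|\le\frac18$ on this shell.
The function $\big(\frac14-\|D^2f_1(y)\|\big)/|y|^2$ is then continuous and
positive on $0<|y|\le L$, and it tends to $\frac18$ at the origin. So it has a
positive lower bound, and $f(y)=L^{-2}f_1(Ly)$ has the required properties.
\end{proof}

For small $\ve>0$ and $0\le a\le\frac54$ we define
\begin{equation}\label{eq:def}
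V=a\,\ve^2f(y/\ve),\qquad \til g=g-2Vk,\qquad\text{where }k=g\ \text{ or }\ k=ds^2 .
\end{equation}
Because $f$ is radial, $V$ is a well-defined smooth function on $M$, supported
in $\{\rho\le\ve\}$. Theorem~\ref{thmA} will use $k=g$ and Theorem~\ref{thmB}
will use $k=ds^2$, both with $a=1$.

From here on, the constants in $O(\cdot)$ do not depend on $\ve$ or $a$. In the
Fermi charts, for $\rho\le\ve$, Lemma~\ref{lem:bump} gives
\begin{equation}\label{eq:V}
V=O(\rho^2),\qquad \partial V=O(\rho),\qquad
\|\partial^2V\|\le a\Big(\frac14-\frac{c\rho^2}{\ve^2}\Big).
\end{equation}
In particular $\til g$ is a metric for small $\ve$, and it also satisfies
\eqref{eq:fermi}.

\begin{proposition}\label{prop:notanosov}
The curve $\gamma$ is a unit speed geodesic of $\til g$. If $a=1$, it carries a
non-zero parallel Jacobi field orthogonal to $\gamma'$, and the geodesic flow
of $\til g$ is not Anosov. If $a>1$, there are conjugate points along $\gamma$.
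\end{proposition}

\begin{proof}
The two metrics agree to first order on $\gamma$. So $\gamma$ remains a unit
speed geodesic, with the same parallel fields. On $\gamma$ we have
$\partial^2\til g_{ij}=\partial^2g_{ij}-2k_{ij}\,\partial^2V$ and
$k(\gamma',\gamma')=1$. As $V$ does not depend on $s$, formula \eqref{eq:curv}
gives
\[
\til R(X,\gamma',\gamma',X)=R(X,\gamma',\gamma',X)+\tfrac a4|X|^2
\qquad(X\perp\gamma').
\]
By polarization, $\til R(X,\gamma')\gamma'=\frac{a-1}4X$ for $X\in B(\gamma')$.
Let $X(t)$ be a parallel unit field in $B(\gamma'(t))$, $t\in\R$.

If $a=1$, then $X(t)$ is a Jacobi field of $\til g$. It defines a non-zero
vector of $\ker\alpha$ whose full orbit under $d\varphi_t$ is bounded, and an
Anosov flow has no such vector. If $a>1$, then
$\sin\big(\frac t2\sqrt{a-1}\big)X(t)$ is a Jacobi field with more than one
zero.
\end{proof}

\begin{remark}
The deformation in \cite{JPR} flattens one direction of $B(\gamma')$. Ours
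flattens all of them, as in \cite{CP13}. This makes no difference to the
statements of the theorems. It also means that no parallel normal field has to
close up after a turn around $\gamma$, so the holonomy of $\gamma$ may be
arbitrary.
\end{remark}

\section{The deformed flow is partially hyperbolic}\label{sec:ph}

For $v\ne0$ and $\zeta=(\xi,\eta)\in T_vTM$ define
\[
Q(\zeta)=2\ip{\xi_A}{\eta_A}-|\xi_N|^2-|\eta_N|^2 .
\]
This form is smooth and non-degenerate, with $r$ positive squares, and
$0<r<n-1$. It is built from $g$ alone, so it does not depend on $\ve$ or $a$.

\begin{proposition}\label{prop:ph}
For all sufficiently small $\ve$, all $a\in[0,\frac54]$ and both choices of $k$
in \eqref{eq:def}, the form $\Lie_{\til G}Q-\frac85Q$ is positive definite at
every point of $\Sigma$. Consequently the geodesic flow of $\til g$ is
partially hyperbolic.
\end{proposition}

To prove it we write $\til G=G+Z$ and estimate $\Lie_GQ$ and $\Lie_ZQ$ in turn
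at a point $v\in\Sigma$. Observe that $|v|=1+O(\ve^2)$ there.

\subsection{The contribution of the initial metric}

Since $A$ and $N$ are parallel along the geodesics of $g$, equation
\eqref{eq:jacobi} gives
\[
\tfrac12\Lie_GQ(\zeta)=|\eta_A|^2+|\xi_A|^2-\ip{\xi_N+S_v\xi_N}{\eta_N}
+O(\ve)|\zeta|^2 .
\]
The inner product is at most
$\frac54|\xi_N||\eta_N|\le\frac58\big(|\xi_N|^2+|\eta_N|^2\big)$. We subtract
$\frac45Q$ and complete the square. As $1-\frac{16}{25}=\frac9{25}$ and
$\frac45-\frac58=\frac7{40}$, we get
\begin{equation}\label{eq:gain}
\big(\tfrac12\Lie_GQ-\tfrac45Q\big)(\zeta)\ge
\big|\eta_A-\tfrac45\xi_A\big|^2+\tfrac9{25}|\xi_A|^2
+\tfrac7{40}\big(|\xi_N|^2+|\eta_N|^2\big)-O(\ve)|\zeta|^2 .
\end{equation}

\subsection{The contribution of the deformation}

The field $Z$ is the Hamiltonian vector field of $W=\til H-H$. It vanishes over
the complement of $\{\rho\le\ve\}$, so we may work in the canonical coordinates
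of a Fermi chart, with $\rho\le\ve$. Taylor's formula for the matrix
$(g-2\sigma k)^{-1}$ at $\sigma=0$ gives
\[
W=V\,k(v,v)+V^2\,b(x,p,V),
\]
where $b$ is a smooth function that does not depend on $\ve$ or $a$. By
\eqref{eq:V} we have $V=O(\ve^2)$, $\partial V=O(\ve)$ and $\partial^2V=O(1)$.
Hence all first and second partial derivatives of $W$ are $O(\ve)$, with the
sole exception of
\[
\frac{\partial^2W}{\partial x^i\partial x^j}=k(v,v)\,\partial^2_{ij}V+O(\ve).
\]
The $x$-component of $\zeta=(\xi,\eta)$ is $\xi$. Therefore
\[
Z=O(\ve),\qquad
DZ\,\zeta=-k(v,v)\,\partial^2_{ij}V\,\xi^j\frac{\partial}{\partial p_i}
+O(\ve)|\zeta| .
\]
The main term is the vertical vector $(0,w)$, where
$w^l=-k(v,v)\,g^{li}\,\partial_{ij}^2V\,\xi^j$. Now
$g_{ij}=\delta_{ij}+O(\ve^2)$, $0\le k(v,v)\le1+O(\ve^2)$ and
$\|\partial^2V\|\le\frac a4\le\frac5{16}<\frac13$. So for small $\ve$
\[
|w|\le\tfrac13|\xi| .
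\]
The coefficients of $Q$ and their derivatives are bounded on
$\{\frac12\le|v|\le2\}$, independently of $\ve$. Thus \eqref{eq:lie} gives
\[
\tfrac12\Lie_ZQ(\zeta)=Q\big(\zeta,(0,w)\big)+O(\ve)|\zeta|^2
=\ip{\xi_A-\eta_N}{w}+O(\ve)|\zeta|^2 .
\]
Since $|\ip{\xi_A-\eta_N}{w}|\le\frac16\big(|\xi_A-\eta_N|^2+|\xi|^2\big)$ and
$A\perp N$, we conclude that
\begin{equation}\label{eq:loss}
\tfrac12\Lie_ZQ(\zeta)\ge-\tfrac13|\xi_A|^2
-\tfrac16\big(|\xi_N|^2+|\eta_N|^2\big)-O(\ve)|\zeta|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Proposition~\ref{prop:ph}]
The sum of \eqref{eq:gain} and \eqref{eq:loss} is
\[
\big(\tfrac12\Lie_{\til G}Q-\tfrac45Q\big)(\zeta)\ge
\big|\eta_A-\tfrac45\xi_A\big|^2+\tfrac2{75}|\xi_A|^2
+\tfrac1{120}\big(|\xi_N|^2+|\eta_N|^2\big)-O(\ve)|\zeta|^2 .
\]
The first three terms on the right add up to at least a fixed positive multiple
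of $|\zeta|^2$, so they dominate the error when $\ve$ is small.
Lemma~\ref{lem:crit} now applies with $\lambda=\frac45$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $k=g$, $a=1$ and $\ve$ small, so that $\til g=(1-2V)g$. Its geodesic flow
is partially hyperbolic by Proposition~\ref{prop:ph}, and it is not Anosov by
Proposition~\ref{prop:notanosov}.
\end{proof}

\begin{remark}
For $k=g$, the Jacobi operator of $\til g$ on $v^\perp$ differs from that of
$g$ by
$\operatorname{Hess}V|_{v^\perp}+\operatorname{Hess}V(v,v)\,\mathrm{Id}+O(\ve)$.
The second term need not be small when $v$ is transversal to $\gamma$, which is
why such geodesics are treated apart in \cite{JPR}. This term comes from using
the horizontal bundle of $\til g$, which is $C^0$-close but not $C^1$-close to
that of $g$. It does not arise when one keeps the horizontal bundle of $g$.
\end{remark}

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

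Take $k=ds^2$ and $\ve$ small. As $a$ goes from $0$ to $1$, formula
\eqref{eq:def} deforms $g$ smoothly into a metric that has properties 1 and 2,
by Propositions~\ref{prop:ph} and~\ref{prop:notanosov}. It remains to estimate
the curvature for $a=1$, and only in $\{\rho\le\ve\}$, since $\til g=g$
elsewhere.

\subsection{Curvature of the new metric}

Every tangent plane $\Pi$ has a $g$-orthonormal basis $X,Y$ with $ds(X)=0$.
Extend $X$ and $Y$ with constant coefficients in a Fermi chart. Throughout the
chart,
\[
\til g(X,X)=g(X,X),\qquad \til g(X,Y)=g(X,Y),\qquad
\til g(Y,Y)=g(Y,Y)-2V\,ds(Y)^2 .
\]
By \eqref{eq:fermi} and \eqref{eq:V}, the Christoffel symbols of both metrics
are $O(\rho)$. So \eqref{eq:curv} gives
\[
\til R(X,Y,Y,X)=K(\Pi)+ds(Y)^2\,\partial^2V(X,X)+O(\rho^2).
\]
The Euclidean lengths of $X$ and $Y$ are $1+O(\rho^2)$. Using
$K(\Pi)\le-\frac14$ and \eqref{eq:V}, we find a constant $C$, independent of
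$\ve$, such that
\[
\til R(X,Y,Y,X)\le-\frac14+\Big(\frac14-\frac{c\rho^2}{\ve^2}\Big)+C\rho^2
=-\Big(\frac c{\ve^2}-C\Big)\rho^2 .
\]
If $\ve^2<c/C$, then $\til K\le0$ everywhere and $\til K<0$ wherever $\rho>0$.
This proves Theorem~\ref{thmB}. \qed

\subsection{Dynamical consequences}

The first corollary is deduced as in \cite{JPR}, from three known results on a
closed manifold of non-positive curvature. Call a unit vector \emph{regular} if
its geodesic carries no non-zero orthogonal parallel Jacobi field.
\begin{enumerate}
\item[(i)] If regular vectors exist, the geodesic flow restricted to them is
Bernoulli for the Liouville measure \cite{Pes,BB,Bur}.
\item[(ii)] If regular vectors exist, the geodesic flow has a unique measure of
maximal entropy \cite{Kni}.
\item[(iii)] Two distinct geodesic lines of the universal cover at finite
Hausdorff distance bound a flat, totally geodesic strip \cite{EO}.
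\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{corB1}]
There are no conjugate points because $\til K\le0$, and the flow is not Anosov
by Proposition~\ref{prop:notanosov}. Every unit vector based outside $\gamma$
is regular, so the regular vectors have full measure. Now (i) gives ergodicity
and mixing, and (ii) gives the unique measure of maximal entropy.

A flat strip cannot project into the curve $\gamma$, so there is none. Two
orbits that stay sufficiently close for all time, up to reparametrization, lift
to geodesic lines at finite Hausdorff distance. By (iii) these lines coincide,
so the flow is expansive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB2}]
Keep $k=ds^2$ and $\ve$ fixed, and let $a$ decrease to $1$ within
$(1,\frac54]$. The metrics \eqref{eq:def} converge smoothly to the metric of
Theorem~\ref{thmB}. Each has conjugate points by
Proposition~\ref{prop:notanosov}, and satisfies the hypothesis of
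Lemma~\ref{lem:crit} by Proposition~\ref{prop:ph}.

Both properties are $C^2$-open. The first says that the index form of some
geodesic segment is negative on some field vanishing at the endpoints. The
second is a strict inequality on a compact set, involving at most two
derivatives of the metric.
\end{proof}

\end{document}
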